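\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Mc}{\mathcal{M}}
\newcommand{\hmod}{{_H\mathcal{M}}}
\newcommand{\aydc}{\widehat{a\mathcal{YD}}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\ot}{\otimes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Hopf-cyclic cohomology and a periodic resolution of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shapiro's theorem that the Hopf-cyclic cohomology of an $H$-module algebra $A$, projective over $H$, with coefficients in a stable anti-Yetter-Drinfeld contramodule $M$, is the derived $Hom$ from the Chern character $ch(A)$ to $M$ in the category of mixed anti-Yetter-Drinfeld contramodules. We replace $M$ by a $2$-periodic resolution, all of whose terms are $M$. The ordinary $Hom$ from $ch(A)$ to this resolution is Connes' $(b,B)$-complex, and the five lemma shows that it is already the derived one. Neither a model structure nor a resolution of $ch(A)$ is needed.
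\end{abstract}

\section{Introduction}

This note concerns the comparison theorem of Shapiro \cite[Theorem 6.9]{chern}. For a Hopf algebra $H$, he introduces the category $\aydc^{S^1}$ of mixed anti-Yetter-Drinfeld contramodules, attaches to an $H$-module algebra $A$ an object $ch(A)$ of it, and shows that
$$HC^\bullet(A,M)\simeq RHom_{\aydc^{S^1}}(ch(A),M)$$
whenever $A$ is projective over $H$ and $M$ is a stable anti-Yetter-Drinfeld contramodule. The left side is the Hopf-cyclic cohomology of Brzezi\'nski \cite{contra}. For $H=k$ this is Kassel's mixed complex version \cite{kassel} of Connes' description of cyclic cohomology as an $Ext$ \cite{connes}. A different $Ext$ description in the Hopf case is due to Kaygun and Khalkhali \cite{bivar}.

The only proof known to us is the original one; the sequel \cite{mixed} quotes the result. That proof works on the first argument of $RHom$. It transfers a model structure to mixed objects, builds a cofibrant replacement of $ch(A)$, and uses internal Homs to reduce to Kassel's computation for the trivial mixed complex. The adjunction needed to recognize Hopf-cyclic cochains is drawn from a monadic description of Hochschild homology categories.

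We work on the second argument, where stability makes everything explicit. A stable $M$ has a resolution $\Mt$ consisting of one copy of $M$ in each degree $\geq 0$, with every structure map equal to $0$ or $\pm1$. Homotopy classes of maps from $ch(A)$ to shifts of $\Mt$ are exactly the Hopf-cyclic classes, for any $A$. Moreover, $\Mt$ is an extension of a cofree object by its own double shift. The question of whether these classes survive unchanged in the derived category thus reduces, by the five lemma, to a statement about an ordinary complex of projectives. We obtain the theorem in full, over any field and for $H$ of any dimension, and we use no result of \cite{chern}. The same argument allows the projectivity hypothesis to be weakened (Remark \ref{rem:weaker}).

The ingredients have classical sources. The object $\Mt$ is, up to signs, $M$ tensored with the dual of Kassel's resolution of $k$ \cite{kassel}. The induction is the usual one along Connes' exact sequence \cite[Section 2.2]{loday}, applied here to a localization functor instead of a map of algebras. The cofree functor is a shift of the cone functor that serves as a left adjoint in \cite{chern}, and the projectivity of the terms of $ch(A)$ is also observed there. Our contribution is the arrangement of these into a proof that never resolves $ch(A)$.

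\textbf{Conventions}: We fix a field $k$ and a Hopf algebra $H$ over $k$ with bijective antipode $S$, counit $\epsilon$, and coproduct $x\mapsto x^1\ot x^2$. Left $H$-modules form the category $\hmod$. Algebras are associative with unit. Complexes are cohomological, and $X_m$ means $X^{-m}$.

\textbf{Outline}: Section \ref{sec:general} contains the argument, which is valid in any abelian category. Section \ref{sec:hopf} recalls the Hopf-algebraic definitions and deduces Theorem \ref{thm:main}. Section \ref{sec:app} checks that those definitions make sense.

\section{Mixed objects and stable coefficients}\label{sec:general}

Here $\Mc$ is a $k$-linear abelian category and $\varsigma$ is a natural endomorphism of its identity functor. The definition below is that of \cite{chern}; compare the parachain complexes of \cite{gj}.

\begin{definition}
A \emph{mixed object} is a graded object $Y$ of $\Mc$ with maps $d$ of degree $1$ and $h$ of degree $-1$ such that $d^2=h^2=0$ and $dh+hd=1-\varsigma$. These form the category $\Mc^{S^1}$. An object $M\in\Mc$ is \emph{stable} if $\varsigma_M=1$; it is then a mixed object concentrated in degree $0$.
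\end{definition}

For mixed $X$ and $Y$, let $Hom^\bullet(X,Y)$ be the complex of graded maps $f$ satisfying $hf=(-1)^{|f|}fh$, with differential $\partial f=df-(-1)^{|f|}fd$. The shift $Y[1]$ changes the signs of both $d$ and $h$. Let $K$ be the homotopy category, and let $\gamma:K\to D$ be its localization at the maps inducing isomorphisms on $d$-cohomology. Writing $K(-,-)$ and $D(-,-)$ for morphisms, we have
$$K(X,Y[n])=H^nHom^\bullet(X,Y),\qquad D(X,Y[n])=H^nRHom_{\Mc^{S^1}}(X,Y).$$
We use only the basic formalism, which is the same as for complexes or dg-modules \cite[Chapter 10]{weibel}, \cite{keller}. Namely, $K$, $D$ and $\gamma$ are triangulated, a short exact sequence that splits once $d$ is forgotten gives a triangle in $K$, and every morphism in $D$ is a roof.

\subsection{The periodic resolution}

For a stable $M$, let $\Mt$ be the graded object with a copy of $M$ in each degree $0,1,2,\dots$ and with only the following nonzero structure maps:
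$$M\xleftarrow{\ h=1\ }M\xrightarrow{\ d=-1\ }M\xleftarrow{\ h=1\ }M\xrightarrow{\ d=-1\ }M\xleftarrow{\ h=1\ }\cdots$$
No two arrows are composable and $1-\varsigma_M=0$, so $\Mt$ is a mixed object. The inclusion $M\to\Mt$ of the degree $0$ term is a quasi-isomorphism of mixed objects. The terms of degree $\geq2$ form a subobject equal to $\Mt[-2]$. Denoting the two-term quotient by $E$, we get an exact sequence
\begin{equation}\label{eq:ses}
0\to\Mt[-2]\to\Mt\to E\to0,
\end{equation}
which splits once $d$ is forgotten.

Let $(X,b,B)$ be a mixed object in degrees $\leq0$, and put $C^m=Hom_\Mc(X_m,M)$. Precomposition with $b$ and $B$ makes $C^\bullet$ an ordinary mixed complex, because $M$ is stable. Its cyclic cohomology $HC^\bullet(X,M)$ is by definition the cohomology of the $(b,B)$-complex
$$CC^n=\bigoplus_{j\geq0}C^{n-2j},\qquad(\varphi_j)_j\longmapsto(\varphi_jb+\varphi_{j-1}B)_j,\qquad\varphi_{-1}=0.$$

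\begin{lemma}\label{lem:bB}
The complex $Hom^\bullet(X,\Mt)$ is isomorphic to $CC^\bullet$. In particular, $K(X,\Mt[n])=HC^n(X,M)$.
\end{lemma}

\begin{proof}
A graded map of degree $n$ from $X$ to $\Mt$ is a family $f_i:X_{n-i}\to M$, $i\geq0$. The condition $hf=(-1)^nfB$ reads
$$f_{2j+1}=(-1)^nf_{2j}B,\qquad f_{2j+1}B=0.$$
The second equation follows from the first, so $f$ amounts to an arbitrary family $\varphi_j=f_{2j}\in C^{n-2j}$. Finally,
$$(\partial f)_{2j}=-f_{2j-1}-(-1)^nf_{2j}b=(-1)^{n+1}(\varphi_jb+\varphi_{j-1}B),$$
and the overall sign is removed by rescaling each degree by $\pm1$.
\end{proof}

\subsection{Passing to the derived category}

We first treat the quotient $E$, and then let periodicity do the rest.

\begin{lemma}\label{lem:cofree}
If $X$ is a bounded above mixed object whose terms are projective in $\Mc$, then $\gamma:K(X,E[n])\to D(X,E[n])$ is bijective for all $n$.
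\end{lemma}

\begin{proof}
Let $U$ be the functor that forgets $h$. For a complex $L$ in $\Mc$, define a mixed object $GL$ by
$$(GL)^i=L^i\oplus L^{i-1},\qquad d(x,y)=(dx,(1-\varsigma)x-dy),\qquad h(x,y)=(y,0).$$
Note that $GM=E$. For any mixed $Y$, the elements of $Hom^\bullet(Y,GL)$ are precisely the pairs $(f,(-1)^{|f|}fh)$ with $f:UY\to L$ an arbitrary graded map. So composition with the chain map $UGL\to L$, $(x,y)\mapsto x$, identifies $Hom^\bullet(Y,GL)$ with $Hom^\bullet_\Mc(UY,L)$. Hence $G$ is right adjoint to $U$ on homotopy categories.

Both functors preserve quasi-isomorphisms, since $UGL$ is an extension of $L$ by $L[-1]$. They therefore descend to the derived categories, along with the unit and counit. The adjunctions, applied to $X[-n]$, identify the map in the statement with
\begin{equation}\label{eq:hoch}
Hom_{K(\Mc)}(UX,M[n])\to Hom_{D(\Mc)}(UX,M[n]).
\end{equation}
This is bijective because $UX$ is a bounded above complex of projectives \cite[Corollary 10.4.7]{weibel}.
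\end{proof}

\begin{proposition}\label{prop:main}
Let $M$ be stable, and let $X$ be a mixed object in degrees $\leq0$ whose terms are projective in $\Mc$. Then the natural maps
$$CC^\bullet\cong Hom^\bullet(X,\Mt)\longrightarrow RHom_{\Mc^{S^1}}(X,\Mt)\longleftarrow RHom_{\Mc^{S^1}}(X,M)$$
are quasi-isomorphisms.
\end{proposition}

\begin{proof}
The right arrow is induced by the quasi-isomorphism $M\to\Mt$. For the left arrow, we show by induction that $\gamma_n:K(X,\Mt[n])\to D(X,\Mt[n])$ is bijective.

For $n<0$ both sides vanish. Indeed, $\Mt[n]$ then lies in positive degrees, which settles the case of $K$. Given a roof $X\xleftarrow{\sim}Y\to\Mt[n]$, the truncation $(\cdots\to Y^{-1}\to\ker d|_{Y^0})$ is a mixed subobject of $Y$, as $h$ lowers degrees. Its inclusion is a quasi-isomorphism, and it maps to zero in $\Mt[n]$. So the roof is zero.

For $n\geq0$, the triangle \eqref{eq:ses} gives an exact sequence
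$$K(X,E[n-1])\to K(X,\Mt[n-2])\to K(X,\Mt[n])\to K(X,E[n])\to K(X,\Mt[n-1]),$$
which $\gamma$ maps to the corresponding exact sequence for $D$. The first and fourth maps are bijective by Lemma \ref{lem:cofree}, and the second and fifth by induction. By the five lemma, so is $\gamma_n$.
\end{proof}

\section{The case of anti-Yetter-Drinfeld contramodules}\label{sec:hopf}

We now recall the objects that appear in the theorem, in the conventions of \cite{chern}. The routine verifications are in Section \ref{sec:app}.

For $V\in\hmod$ let $Tr(V)=Hom_k(H,V)$, with the action
$$(x\varphi)(g)=x^2\varphi(S(x^3)gx^1).$$
This is a monad on $\hmod$, with unit $\eta(v)(g)=\epsilon(g)v$ and product $\mu(\Phi)(g)=\Phi(g^1)(g^2)$. The axioms of a left-right \emph{anti-Yetter-Drinfeld contramodule} \cite{contra} say exactly that $\alpha:Tr(M)\to M$ is a module over this monad. As $Tr$ is exact, these modules form an abelian category $\aydc$ whose forgetful functor is exact. As for any monad, $Tr(V)$ is free:
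\begin{equation}\label{eq:free}
Hom_H(V,M)\cong Hom_{\aydc}(Tr(V),M),\qquad f\mapsto\alpha\circ Tr(f),
\end{equation}
with inverse given by restriction along $\eta$. The natural endomorphism of the identity of $\aydc$ is $\varsigma_M(m)=\alpha(g\mapsto gm)$, so stability has its usual meaning.

For $V,W\in\hmod$, let $\tau_{V,W}:Tr(V\ot W)\to Tr(W\ot V)$ be the morphism that corresponds under \eqref{eq:free} to the $H$-linear map
\begin{equation}\label{eq:tau}
v\ot w\mapsto(g\mapsto w\ot gv).
\end{equation}
Let $A$ be an algebra in $\hmod$, and put $X_n=Tr(A^{\ot n+1})$. We number tensor factors from the right, as in $a_n\ot\cdots\ot a_0$. On $X_n$ define $t=\tau_{A,A^{\ot n}}$; for $0\leq i<n$ let $d_i$ be induced by the product $a_{i+1}a_i$; and let $d_n=d_0t$. As usual, set
$$b=\sum_{i=0}^n(-1)^id_i,\qquad b'=\sum_{i=0}^{n-1}(-1)^id_i,\qquad\lambda=(-1)^nt,\qquad N=\sum_{i=0}^n\lambda^i.$$
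The extra degeneracy $e$, induced by $a\mapsto a\ot1$, contracts $b'$. So does $s=eb'e$, and in addition $s^2=0$. Put $B=(1-\lambda)sN$.

\begin{definition}[\cite{chern}]
The \emph{Chern character} of $A$ is the mixed object $ch(A)=(X_\bullet,b,B)\in\aydc^{S^1}$.
\end{definition}

For stable $M$, the \emph{Hopf-cyclic cohomology} $HC^\bullet(A,M)$ is the cyclic cohomology of the cocyclic vector space $Hom_H(A^{\ot\bullet+1},M)$. Its inner cofaces and its codegeneracies come from the product and the unit of $A$, and its cyclic operator is
\begin{equation}\label{eq:cyc}
(tf)(a_n\ot\cdots\ot a_0)=\alpha\bigl(g\mapsto f(a_{n-1}\ot\cdots\ot a_0\ot ga_n)\bigr).
\end{equation}
This is the cocyclic module of \cite[Theorem 2]{contra}. It is written there for left-left contramodules; the left-right form is the same statement for $H^{cop}$ and $A^{op}$, which is why we number the factors from the right.

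\begin{theorem}[Shapiro]\label{thm:main}
Let $A$ be an algebra in $\hmod$ whose underlying $H$-module is projective, and let $M\in\aydc$ be stable. Then
$$HC^\bullet(A,M)\simeq RHom_{\aydc^{S^1}}(ch(A),M).$$
\end{theorem}

\begin{proof}
For any $V\in\hmod$ the diagonal module $H\ot V$ is free. Indeed, $x\ot v\mapsto x^1\ot x^2v$ carries the action on the first factor to the diagonal one, and has inverse $x\ot v\mapsto x^1\ot S(x^2)v$. Since $A$ is a summand of a free module, $A\ot A^{\ot n}$ is projective. By \eqref{eq:free}, each $X_n$ is then projective in $\aydc$, so Proposition \ref{prop:main} applies to $X=ch(A)$.

It remains to recognize $CC^\bullet$. By \eqref{eq:free} we have $C^n=Hom_H(A^{\ot n+1},M)$. The inner faces induce the inner cofaces, and by \eqref{eq:tau} the map $t$ induces \eqref{eq:cyc}. Thus $CC^\bullet$ is the $(b,B)$-complex of the cocyclic space above, formed with the contraction $s$. It computes cyclic cohomology, since it results from the cyclic bicomplex by cancelling the contractible $b'$-columns \cite[Section 2.1]{loday}.
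\end{proof}

\begin{remark}
In \cite{chern} the operator $B$ is specified by a reference to \cite{loday}. With $e$ in place of $s$ one finds $B^2=(1-\varsigma)(1-\lambda)e^2N$, which need not vanish. One should therefore either adjust the contraction, as we did (compare \cite{ponge}), or use normalized chains, as in \cite{gj}. The proof covers both choices: normalized chains are direct summands of the $X_n$, hence projective, and $Hom(-,M)$ takes them to normalized cochains.
\end{remark}

\begin{remark}\label{rem:weaker}
Lemma \ref{lem:bB} gives a natural map from $HC^n(A,M)$ to $D(ch(A),M[n])$ for every $A$, and projectivity served only to make \eqref{eq:hoch} bijective. For that it suffices that $Ext^i_{\aydc}(X_m,M)=0$ for all $i>0$ and all $m$. Indeed, the terms $X_m$ with $m>n+1$ affect neither side of \eqref{eq:hoch}, and for bounded complexes one inducts on the length. Both adjoints in \eqref{eq:free} are exact, so $Ext^i_{\aydc}(X_m,M)=Ext^i_H(A^{\ot m+1},M)$. Hence the theorem holds whenever these groups vanish for $i>0$. For example, it holds for every $A$ if $M$ is injective over $H$.
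\end{remark}

\section{Appendix}\label{sec:app}

For completeness we verify the assertions made in the definitions of Section \ref{sec:hopf}. They are needed to state the theorem, whichever way it is proved.

\subsection{The monad and the flip}

The maps $\eta$, $\mu$ and \eqref{eq:tau} are $H$-linear, since
\begin{gather*}
x^2\epsilon(S(x^3)gx^1)v=\epsilon(g)xv,\\
\mu(x\Phi)(g)=x^3\Phi(S(x^5)g^1x^1)(S(x^4)g^2x^2)=(x\mu(\Phi))(g),\\
x^2(w\ot S(x^3)gx^1v)=x^2w\ot gx^1v.
\end{gather*}
The monad axioms are the counit and coassociativity axioms of $H$.

Explicitly, $(\tau_{V,W}\varphi)(g)$ is obtained from $\varphi(g^1)$ by applying $v\ot w\mapsto w\ot g^2v$. So $\tau$ is natural in $V$ and $W$, and
\begin{equation}\label{eq:hex}
\tau_{W,Z\ot V}\,\tau_{V,W\ot Z}=\tau_{V\ot W,Z},\qquad\tau_{V,k}=\varsigma_{Tr(V)}.
\end{equation}
The first identity says that $z\ot g^2v\ot g^3w=z\ot g^2(v\ot w)$. The second holds because $(\varsigma\varphi)(g)=(g^1\varphi)(g^2)=g^2\varphi(g^1)$.

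The linear maps $\varsigma_M$ evidently commute with all morphisms of $\aydc$. By \eqref{eq:hex}, $\varsigma_{Tr(M)}$ is a morphism. Since $\alpha:Tr(M)\to M$ is a surjective morphism, $\varsigma_M$ is one as well.

\subsection{The operators $b$ and $B$}

By \eqref{eq:hex}, on $X_n$ we have $t^j=\tau_{A^{\ot j},A^{\ot n+1-j}}$ for $1\leq j\leq n+1$, and in particular $t^{n+1}=\varsigma$. Naturality of $\tau$ gives $d_it=td_{i-1}$ for $1\leq i<n$, and also $d_nt=d_0t^2=td_{n-1}$. Together with the associativity of $A$, these imply $d_id_j=d_{j-1}d_i$ for $i<j$. Hence $b^2=b'^2=0$.

Put $\partial_i=(-1)^id_i$, so that $\partial_i\lambda=\lambda\partial_{i-1}$ for $i\geq1$ and $\partial_0\lambda=\partial_n$. Then $b\lambda=\partial_n+\lambda b'$, that is, $b(1-\lambda)=(1-\lambda)b'$. For $0\leq i<n$ and $0\leq j\leq n$, the term $\partial_i\lambda^j$ equals $\lambda^j\partial_{i-j}$ if $j\leq i$, and $\lambda^{j-1}\partial_{n+1+i-j}$ otherwise. Each $\lambda^p\partial_q$ with $0\leq p<n$ and $0\leq q\leq n$ arises exactly once, so $b'N=Nb$.

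From $b'e+eb'=1$ we get $b'eb'=b'$ and $b'eeb'=(1-eb')(1-b'e)=0$. These give $b's+sb'=1$ and $s^2=0$. As $(1-\lambda)N=N(1-\lambda)=1-\varsigma$ commutes with all morphisms, we conclude that
$$bB+Bb=(1-\lambda)(b's+sb')N=1-\varsigma,\qquad B^2=(1-\varsigma)(1-\lambda)s^2N=0.$$

\end{document}
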